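\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.3cm]{geometry}
\newcommand{\hh}{\mathbb H}
\newcommand{\rr}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{problem}{Stable De Giorgi problem in $\hh^1$}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[De Giorgi's problem in the first Heisenberg group]{Stable solutions and De Giorgi's problem in the first Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every bounded stable entire solution of a semilinear equation in the first Heisenberg group, sub-Riemannian or Riemannian, is either one-dimensional or strictly monotone along the center. No energy or structural assumption is required. The proof rests on a Simons-type formula in which the torsion term cancels, and on the resulting integral estimates. We also describe all bounded solutions that are monotone under a horizontal left translation. For the Allen--Cahn equation, we show that bounded stable solutions are global minimizers whose level sets are vertical planes or entire vertical graphs.
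\end{abstract}
\maketitle

\section{Introduction}

This paper deals with bounded entire solutions of
\begin{equation}\label{eq}
\Delta u=W'(u)
\end{equation}
in the first Heisenberg group $\hh^1$, where $W\in C^\infty(\rr)$ is an arbitrary potential. The main result is that a stable solution either depends on a single horizontal variable or is strictly monotone in the vertical one. From it we obtain the answer to De Giorgi's question for solutions that are monotone under a horizontal left translation, a Bernstein-type theorem for the Allen--Cahn equation, and integral curvature estimates for level sets. The method resembles in outline the scheme developed for minimal hypersurfaces by Giovannardi, Pinamonti and Verzellesi \cite{GPV}. We begin with some background.

\subsection*{The Euclidean De Giorgi problem}
De Giorgi asked whether a bounded solution of the Allen--Cahn equation
\begin{equation}\label{ac}
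\Delta u=u^3-u
\end{equation}
in $\rr^n$, $n\le 8$, which is monotone in one direction must depend on one variable only. This is the diffuse counterpart of the Bernstein problem. The answer is positive for $n=2$ (cf.\ \cite{BCN,GG}) and $n=3$ (cf.\ \cite{AC}). It is positive for $n\le8$ if $u\to\pm1$ in the direction of monotonicity (cf.\ \cite{Sa}), and there are counterexamples for $n\ge9$ (cf.\ \cite{DKW}). Monotone solutions are stable, so the underlying question is the classification of stable solutions.

\subsection*{The De Giorgi problem in the Heisenberg group}
The group $\hh^1$ is $\rr^3$, with points $(z,t)=(x,y,t)$ and product
\[
(x,y,t)\cdot(x',y',t')=(x+x',\,y+y',\,t+t'+x'y-xy').
\]
Its left-invariant vector fields are spanned by
\[
X=\partial_x+y\partial_t,\qquad Y=\partial_y-x\partial_t,\qquad T=\partial_t,\qquad [X,Y]=-2T.
\]
Throughout the paper we fix $\eps\ge0$ and set
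\[
(Z_1,Z_2,Z_3)=(X,Y,\eps T),\qquad \nabla u=(Z_1u,Z_2u,Z_3u),\qquad \Delta=X^2+Y^2+\eps^2T^2.
\]
For $\eps=0$, $\Delta$ is the sub-Laplacian. For $\eps>0$, it is the Laplace--Beltrami operator of the Riemannian Heisenberg space $\mathrm{Nil}_3$. Left translations are generated by $T$ and by the right-invariant fields
\[
\hat X=X-2yT,\qquad \hat Y=Y+2xT,
\]
all of which commute with $\Delta$. A solution of \eqref{eq} is \emph{stable} if
\begin{equation}\label{stab}
Q(\xi):=\int_{\hh^1}\left(|\nabla\xi|^2+W''(u)\xi^2\right)\ge0\qquad\text{for all }\xi\in C_c^\infty(\hh^1).
\end{equation}
It is \emph{one-dimensional} if $u(z,t)=v(\langle\omega,z\rangle)$ for a unit vector $\omega\in\rr^2$ and a function $v:\rr\to\rr$.

The following is known for $\eps=0$. Birindelli and Prajapat \cite{BP} proved one-dimensional symmetry when $u\to\pm1$ \emph{uniformly} in a horizontal direction. Birindelli and Lanconelli \cite{BL} found a solution of \eqref{ac} which is monotone in $t$ and whose level sets are not all planes. Birindelli and Valdinoci \cite{BV} found a similar solution in the Grushin plane. Ferrari and Valdinoci \cite{FV} established a geometric inequality for stable solutions in $\hh^1$. They deduced that level sets have zero horizontal mean curvature, provided that a torsion term has a sign and a weighted energy grows slowly enough. Related inequalities, based on right-invariant fields, are in \cite{BFV}. These works leave open the following question, on which we know of no unconditional result.

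\begin{problem}
Is every bounded stable solution of \eqref{eq} in $\hh^1$ one-dimensional, unless it is monotone in $t$?
\end{problem}

\subsection*{Simons formulas}
The strategy of \cite{GPV}, which goes back to Schoen, Simon and Yau \cite{SSY}, has three steps. One computes the Jacobi operator on the extrinsic data, keeping track of the torsion. One inserts the resulting Simons formula in the stability inequality to get integral estimates. Finally, one combines these estimates with a bound on the volume growth.

For \eqref{eq}, the Jacobi operator is $L=\Delta-W''(u)$, and the extrinsic data of the level sets are encoded in the derivatives of $u$. They satisfy
\begin{equation}\label{system}
L(Tu)=0,\qquad L(Xu)=4YTu,\qquad L(Yu)=-4XTu.
\end{equation}
Contracting the last two equations with $(Xu,Yu)$ produces the torsion term $4(Xu\,YTu-Yu\,XTu)$. It corresponds to the term $4J(\nu)\alpha$ in the stability function of \cite{GPV}, where $\nu$ is the horizontal normal and $\alpha$ is the fundamental function. Both \cite{GPV} and \cite{FV} control the torsion through a sign assumption. Here we cancel it, by coupling the three equations in \eqref{system}. For $\eta\in C^\infty(\hh^1)$, let
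\begin{equation}\label{K}
K_\eta=\eta\,T+\tfrac12\big((X\eta)\,Y-(Y\eta)\,X\big).
\end{equation}

\begin{theorem}[Simons formula]\label{simons}
Let $u$ be a smooth solution of \eqref{eq} and let $\eta\in C^\infty(\hh^1)$. Set $\kappa=2T\eta$ and $M=B+B^{\mathsf T}-\kappa I$, where
\[
B=\frac12\begin{pmatrix}-XY\eta&X^2\eta&0\\ -Y^2\eta&YX\eta&0\\ -\eps TY\eta&\eps TX\eta&2T\eta\end{pmatrix}.
\]
Then
\begin{equation}\label{simonseq}
L(K_\eta u)=\divv(M\nabla u)+\kappa\,W'(u).
\end{equation}
\end{theorem}

Here $\divv V=\sum_iZ_iV_i$. The point is that $X\eta$ and $Y\eta$ do not appear in the coefficients of \eqref{simonseq}. Only derivatives of $\eta$ of homogeneous order at least two do.

\subsection*{Integral estimates}
Let $B_R=\{|z|^4+t^2<R^4\}$. By \eqref{simonseq}, cutting off the Jacobi field $Tu$ at scale $R$ costs $R^{-4}$ times the energy in $B_{2R}$, instead of the usual $R^{-2}$. Since the volume of $B_R$ is a multiple of $R^4$, this gain is exactly what is needed.

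\begin{theorem}[Integral estimates]\label{cutoff}
Let $u$ be a bounded solution of \eqref{eq} in $\hh^1$. There are a constant $C$ and functions $\zeta_N\in C_c^\infty(\hh^1)$, $N\ge1$, such that
\[
\zeta_N=Tu\ \text{ in }B_{2^N}\qquad\text{and}\qquad |Q(\zeta_N)|\le C/N.
\]
\end{theorem}

The fields \eqref{K} are the contact vector fields of Kor\'anyi and Reimann \cite{KR}. They were used to vary the horizontal perimeter by Monti \cite{Mo}. Spreading a symmetry over many scales at a small cost is an idea from statistical mechanics (cf.\ \cite{Pf}). Savin and Valdinoci \cite{SV} used it to prove Euclidean monotonicity results under quadratic energy growth.

\subsection*{Applications to the De Giorgi problem}
Our main theorem answers the question above in the affirmative.

\begin{theorem}\label{main}
Let $u$ be a bounded stable solution of \eqref{eq} in $\hh^1$. Then exactly one of the following holds.
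\begin{enumerate}
\item $u$ is one-dimensional, with a constant or strictly monotone profile.
\item $Tu$ vanishes nowhere. In this case every positive solution of $L\varphi=0$ is a multiple of $Tu$.
\end{enumerate}
\end{theorem}

Next we consider solutions that are monotone under a horizontal left translation. Up to a rotation, its generator is $\hat X$.

\begin{theorem}\label{monotone}
Let $u$ be a bounded solution of \eqref{eq} in $\hh^1$ with $\hat Xu>0$. Then either $u$ is one-dimensional, or there is $a\ne0$ such that
\begin{equation}\label{form}
u(x,y,t)=U\left(y+\tfrac a2,\ t+xy+ax\right),
\end{equation}
where $U=U(r,\tau)$ satisfies
\begin{equation}\label{grushin}
U_{rr}+(4r^2+\eps^2)U_{\tau\tau}=W'(U),\qquad aU_\tau>0.
\end{equation}
Conversely, \eqref{form} and \eqref{grushin} define a solution of \eqref{eq} with $\hat Xu>0$.
\end{theorem}

For \eqref{ac}, where $W(s)=\frac14(1-s^2)^2$, more can be said. We write $g(s)=\tanh(s/\sqrt2)$.

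\begin{theorem}\label{allen}
A bounded solution of \eqref{ac} in $\hh^1$ is stable if and only if it is a global minimizer. This happens if and only if one of the following holds.
\begin{enumerate}
\item $u\equiv1$ or $u\equiv-1$.
\item $u=g(\langle\omega,z\rangle+c)$ for some unit vector $\omega\in\rr^2$ and some $c\in\rr$.
\item $Tu$ vanishes nowhere, and $u$ maps every vertical line onto $(-1,1)$.
\end{enumerate}
In particular, the level sets of a non-constant bounded stable solution are parallel vertical planes or entire vertical graphs. Moreover, its energy in $B_R$ is at most $CR^3$ for $R\ge2$.
\end{theorem}

The same alternative between vertical planes and entire graphs was obtained for complete stable minimal surfaces in $\mathrm{Nil}_3$ by Manzano, P\'erez and Rodr\'iguez \cite{MPR}, assuming parabolicity (cf.\ also \cite{Ma}).

The second case of Theorem \ref{monotone} does occur for \eqref{ac}, even among global minimizers with limits $\pm1$ along the orbits of $\hat X$ (cf.\ Proposition \ref{example}). So De Giorgi's statement for horizontal left translations is false in $\hh^1$, and Theorem \ref{monotone} identifies all the counterexamples. The statement becomes true under monotonicity in two independent horizontal directions (cf.\ Corollary \ref{two}). We do not treat monotonicity along the left-invariant field $X$, which does not provide a Jacobi field by \eqref{system}.

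Finally, we obtain an unconditional integral curvature estimate. Where $\nabla^Hu=(Xu,Yu)$ does not vanish, set
\[
\nu=\frac{\nabla^Hu}{|\nabla^Hu|},\qquad \alpha=\frac{Tu}{|\nabla^Hu|},\qquad H=X\nu_1+Y\nu_2,\qquad J(\nu)=-\nu_2X+\nu_1Y.
\]
Thus $\alpha$ and $H$ are the fundamental function and the horizontal mean curvature of the level sets.

\begin{theorem}[Integral curvature estimates]\label{curv}
Let $u$ be a bounded stable solution of \eqref{eq} which is not one-dimensional. Then $\alpha$ does not vanish and, for $R\ge1$,
\[
\int_{B_R\cap\{\nabla^Hu\ne0\}}\left(H^2+\Big(\frac{J(\nu)\alpha}{\alpha}+2\alpha\Big)^2\right)|\nabla^Hu|^2\le\frac{C(\eps)}{R^2}\int_{B_{2R}}\left(|\nabla u|^2+|W(u)|\right).
\]
\end{theorem}

\subsection*{Plan of the paper}
Section \ref{secprel} collects the standard tools. Theorem \ref{simons} and its integrated form are proved in Section \ref{secsimons}, and Theorem \ref{cutoff} in Section \ref{secint}. Section \ref{secdg} contains the proofs of Theorems \ref{main}, \ref{monotone} and \ref{curv}. Section \ref{secac} is devoted to the Allen--Cahn equation.

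\section{Preliminaries}\label{secprel}

\subsection{The Heisenberg group}
All integrals are taken with respect to the Lebesgue measure, for which $X$, $Y$ and $T$ are divergence free. The operator $\Delta$ is invariant under left translations, under rotations about the $t$-axis, and under the automorphism $(x,y,t)\mapsto(-x,y,-t)$. The dilations $\delta_\lambda(z,t)=(\lambda z,\lambda^2t)$ map $B_1$ onto $B_\lambda$, so $|B_R|=|B_1|R^4$. Since $[X,Y]=-2T$, a smooth function with $\nabla v\equiv0$ is constant.

For $a\in\rr$ we shall use the volume-preserving coordinates $(x,r,\tau)$ given by $r=y+\frac a2$ and $\tau=t+xy+ax$. In these coordinates,
\begin{equation}\label{coord}
X=\partial_x+2r\partial_\tau,\qquad Y=\partial_r,\qquad T=\partial_\tau,\qquad \hat X-aT=\partial_x.
\end{equation}

\subsection{Regularity and the maximum principle}
We use the following classical facts.
\begin{itemize}
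\item[(R1)] If $c$ and $\phi$ are smooth in an open set, every distributional solution of $\Delta v-cv=\phi$ is smooth there (cf.\ \cite{Ho}).
\item[(R2)] Bounded distributional solutions of \eqref{eq} are smooth. On compact sets, their derivatives are bounded in terms of $W$, $\eps$ and $\sup|u|$ (cf.\ \cite{Fo} for $\eps=0$).
\item[(MP)] Let $v\ge0$ be smooth in a connected open set and satisfy $\Delta v=cv$, with $c$ smooth. Then $v\equiv0$ or $v>0$ (cf.\ \cite{Bo}).
\end{itemize}
By (R2) and left invariance, $|\nabla u|$ is bounded for every bounded solution $u$. Hence
\begin{equation}\label{growth}
\int_{B_R}\left(|\nabla u|^2+|W(u)|\right)\le CR^4\qquad\text{for all }R>0.
\end{equation}

\subsection{Stable and minimizing solutions}
In what follows, Lipschitz means locally Lipschitz in the Euclidean sense. We write $Q(\xi,\psi)$ for the bilinear form associated with $Q$. By approximation, \eqref{stab} extends to compactly supported Lipschitz functions. If $\varphi>0$ solves $L\varphi=0$, an integration by parts gives
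\begin{equation}\label{picone}
Q(\xi)=\int\varphi^2\left|\nabla(\xi/\varphi)\right|^2\qquad\text{for all }\xi\in C_c^\infty(\hh^1).
\end{equation}
In particular, $u$ is then stable.

Set $e(v)=\frac12|\nabla v|^2+W(v)$. A Lipschitz function $u$ is a \emph{global minimizer} if $\int(e(v)-e(u))\ge0$ for every Lipschitz $v$ such that $v-u$ has compact support. Bounded global minimizers are stable solutions.

\section{Simons formulas}\label{secsimons}

\subsection{The pointwise formula}

\begin{proof}[Proof of Theorem \ref{simons}]
Write $K=K_\eta$. Since $[X,Y]=-2T$ and $T$ is central,
\begin{align*}
[X,K]&=(X\eta)T+\tfrac12(X\eta)[X,Y]+\tfrac12\big((X^2\eta)Y-(XY\eta)X\big),\\
[Y,K]&=(Y\eta)T-\tfrac12(Y\eta)[Y,X]+\tfrac12\big((YX\eta)Y-(Y^2\eta)X\big),\\
[\eps T,K]&=(T\eta)\,\eps T+\tfrac\eps2\big((TX\eta)Y-(TY\eta)X\big).
\end{align*}
In each of the first two lines, the first two terms cancel. This is the cancellation of the torsion. Therefore
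\begin{equation}\label{comm}
[Z_i,K]=\sum_{j}B_{ij}Z_j,\qquad i=1,2,3.
\end{equation}
The divergence of $K$ with respect to the Lebesgue measure is $T\eta+\frac12(YX\eta-XY\eta)=\kappa$. As $Z_i$ is divergence free, the divergence of $[Z_i,K]$ is $Z_i\kappa$. Thus \eqref{comm} yields
\begin{equation}\label{divB}
\sum_jZ_jB_{ij}=Z_i\kappa.
\end{equation}
By \eqref{eq}, $W''(u)Ku=K\Delta u$. Hence
\begin{align*}
L(Ku)&=[\Delta,K]u=\sum_i\big(Z_i[Z_i,K]u+[Z_i,K]Z_iu\big)\\
&\overset{\eqref{comm}}=\divv(B\nabla u)+\sum_{i,j}B_{ij}Z_jZ_iu\\
&\overset{\eqref{divB}}=\divv(B\nabla u)+\divv(B^{\mathsf T}\nabla u)-\langle\nabla\kappa,\nabla u\rangle\\
&=\divv(M\nabla u)+\kappa\Delta u.
\end{align*}
Using \eqref{eq} once more, we get \eqref{simonseq}.
\end{proof}

\begin{remark}\label{killing}
We have $K_1=T$, $K_x=\frac12\hat Y$ and $K_y=-\frac12\hat X$. In these three cases $B=0$ and $\kappa=0$. So $Tu$, $\hat Xu$ and $\hat Yu$ lie in the kernel of $L$, which is equivalent to \eqref{system}.
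\end{remark}

\subsection{The contracted formula}

\begin{proposition}\label{contracted}
Let $u$ be a smooth solution of \eqref{eq}, let $\eta\in C_c^\infty(\hh^1)$, and write $K=K_\eta$. Then
\begin{equation}\label{contr}
Q(Ku)=\int\Big\langle\big(B^{\mathsf T}M-\tfrac12KM-\tfrac12\kappa M\big)\nabla u,\nabla u\Big\rangle+\int(K\kappa+\kappa^2)\,W(u),
\end{equation}
where $K$ acts on matrices entry by entry.
\end{proposition}

\begin{proof}
By \eqref{simonseq},
\[
Q(Ku)=-\int Ku\,L(Ku)=\int\langle M\nabla u,\nabla Ku\rangle-\int\kappa\,K\big(W(u)\big).
\]
By \eqref{comm}, $\nabla Ku=K\nabla u+B\nabla u$. Since $M$ is symmetric,
\[
\langle M\nabla u,K\nabla u\rangle=\tfrac12K\langle M\nabla u,\nabla u\rangle-\tfrac12\langle(KM)\nabla u,\nabla u\rangle.
\]
Finally, $\int K\phi=-\int\kappa\phi$ for every smooth $\phi$. Applying this to $\phi=\langle M\nabla u,\nabla u\rangle$ and to $\phi=\kappa W(u)$, we obtain \eqref{contr}.
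\end{proof}

\section{The integral estimates}\label{secint}

\begin{proposition}\label{scale}
Let $u$ be a smooth solution of \eqref{eq}, let $\eta\in C_c^\infty(B_2)$, and set $\eta_R=\eta\circ\delta_{1/R}$. For $R\ge1$,
\begin{equation}\label{scaleeq}
|Q(K_{\eta_R}u)|\le\frac{C(\eta,\eps)}{R^4}\int_{B_{2R}}\left(|\nabla u|^2+|W(u)|\right).
\end{equation}
\end{proposition}

\begin{proof}
A derivative of $\eta_R$ containing $i$ of the fields $X,Y$ and $j$ copies of $T$ is bounded by $CR^{-i-2j}$. Hence the coefficients associated with $\eta_R$ satisfy
\[
|B|+|M|+|\kappa|\le CR^{-2}.
\]
Each of the operators $\eta_RT$, $(X\eta_R)Y$ and $(Y\eta_R)X$ gains a further factor $R^{-2}$. Thus
\[
|K_{\eta_R}M|+|K_{\eta_R}\kappa|\le CR^{-4}.
\]
All these functions are supported in $B_{2R}$, and the estimate follows from \eqref{contr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cutoff}]
Fix $\eta\in C_c^\infty(B_2)$ with $\eta=1$ in $B_1$. For $j\ge1$, let $\xi_j=K_{\eta_R}u$ with $R=2^j$. Then $\xi_j=Tu$ in $B_{2^j}$ and $\supp\xi_j\subset B_{2^{j+1}}$. By \eqref{scaleeq} and \eqref{growth},
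\[
|Q(\xi_j)|\le C,
\]
with $C$ independent of $j$. If $k>j$, then $\xi_k=Tu$ in a neighborhood of $\supp\xi_j$. Since $L(Tu)=0$, it follows that
\[
Q(\xi_j,\xi_k)=-\int\xi_j\,L\xi_k=0.
\]
Now set $\zeta_N=\frac1N\sum_{j=N+1}^{2N}\xi_j$. Then $\zeta_N=Tu$ in $B_{2^N}$, and
\[
|Q(\zeta_N)|=\frac1{N^2}\Big|\sum_{j=N+1}^{2N}Q(\xi_j)\Big|\le\frac CN.\qedhere
\]
\end{proof}

\section{The De Giorgi problem}\label{secdg}

The next statement is a form of the Liouville argument in \cite{BCN,AC}. It also holds, with the same proof, for the Euclidean Laplacian in $\rr^2$.

\begin{proposition}\label{liouville}
Let $u$ be a stable solution and let $v$ be a smooth function. Suppose that there are $\zeta_N\in C_c^\infty$ with $Q(\zeta_N)\to0$ and such that, on each compact set, $\zeta_N=v$ for large $N$. Then either $v\equiv0$ or $v$ vanishes nowhere. Moreover, $v/\varphi$ is constant for every positive solution $\varphi$ of $L\varphi=0$.
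\end{proposition}

\begin{proof}
By Kato's inequality $|\nabla|\zeta_N||\le|\nabla\zeta_N|$, we have $Q(|\zeta_N|)\le Q(\zeta_N)$. Fix $\psi\in C_c^\infty$. Since $Q$ is non-negative, it satisfies the Cauchy--Schwarz inequality. For large $N$, we get
\[
\Big|\int|v|\,L\psi\Big|^2=Q(|\zeta_N|,\psi)^2\le Q(\zeta_N)\,Q(\psi).
\]
The right-hand side tends to zero, so $L|v|=0$ in the sense of distributions. By (R1), $|v|$ is smooth. By (MP), it is either identically zero or positive.

If $\varphi>0$ solves $L\varphi=0$, then \eqref{picone} gives
\[
\int_{B_R}\varphi^2|\nabla(v/\varphi)|^2\le Q(\zeta_N)
\]
for every $R$ and all large $N$. Hence $v/\varphi$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{cutoff}, Proposition \ref{liouville} applies to $v=Tu$. If $Tu\not\equiv0$, we obtain (2).

Assume that $Tu\equiv0$. Then $u=u(z)$ is a bounded solution of the Euclidean equation in $\rr^2$, with bounded gradient. Let $Q_0$ be its stability form in $\rr^2$. Take $\psi\in C_c^\infty(\rr^2)$ and $\chi\in C_c^\infty(\rr)$ with $\int\chi^2=1$. As $\lambda\to\infty$,
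\[
0\le Q\big(\psi(z)\chi(t/\lambda)\big)=\lambda\,Q_0(\psi)+O(1).
\]
So $u$ is stable in $\rr^2$, and we conclude by the classical planar argument (cf.\ \cite{BCN,GG}). Namely, let $\chi_N\in C_c^\infty(\rr^2)$ be logarithmic cut-off functions, equal to $1$ on $\{|z|\le N\}$ and such that $\int|D\chi_N|^2\to0$. For any $\theta\in\rr^2$,
\[
Q_0(\chi_N\partial_\theta u)=\int(\partial_\theta u)^2|D\chi_N|^2\longrightarrow0.
\]
By Proposition \ref{liouville}, $\partial_\theta u$ vanishes identically or nowhere. Choosing $\theta\ne0$ orthogonal to $Du(0)$ shows that $u$ is one-dimensional. Choosing $\theta=\omega$ shows that its profile is constant or strictly monotone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monotone}]
The function $\hat Xu$ is a positive solution of $L\varphi=0$. So $u$ is stable by \eqref{picone}. If $u$ is not one-dimensional, Theorem \ref{main} gives $\hat Xu=aTu$ for some $a\ne0$. In the coordinates \eqref{coord}, this means that $u=U(r,\tau)$. For any function of this form, \eqref{coord} gives
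\[
\Delta u=U_{rr}+(4r^2+\eps^2)U_{\tau\tau}\qquad\text{and}\qquad\hat Xu=aU_\tau.
\]
This proves both implications.
\end{proof}

\begin{corollary}\label{two}
Let $V_1,V_2$ be linearly independent elements of $\operatorname{span}_\rr\{\hat X,\hat Y\}$. Every bounded solution of \eqref{eq} with $V_1u>0$ and $V_2u>0$ is one-dimensional.
\end{corollary}

\begin{proof}
The solution is stable. If it is not one-dimensional, then $Tu$ vanishes nowhere and $V_iu=a_iTu$ for some constants $a_1,a_2$. Hence
\[
[V_1,V_2]u=[V_1-a_1T,\,V_2-a_2T]u=0.
\]
Since $[\hat X,\hat Y]=2T$, the bracket $[V_1,V_2]$ is a non-zero multiple of $T$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curv}]
By Theorem \ref{main}, $Tu$ vanishes nowhere. Let $\eta$ be as in the proof of Theorem \ref{cutoff}. By Remark \ref{killing}, in $B_R$ we have
\[
K_{(y\eta)_R}u=-\frac{\hat Xu}{2R}\qquad\text{and}\qquad K_{(x\eta)_R}u=\frac{\hat Yu}{2R}.
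\]
Set $F=(\hat Xu,\hat Yu)/Tu$. We apply \eqref{scaleeq} to $y\eta$ and to $x\eta$, and we use \eqref{picone} with $\varphi=|Tu|$. This gives
\begin{equation}\label{F}
\int_{B_R}(Tu)^2|\nabla F|^2\le\frac{C(\eps)}{R^2}\int_{B_{2R}}\left(|\nabla u|^2+|W(u)|\right).
\end{equation}
Where $\nabla^Hu\ne0$, we have $F=\nu/\alpha+2(-y,x)$. Let $\nu^\perp=(-\nu_2,\nu_1)$. The derivatives of $\nu$ and of $(-y,x)$ along $J(\nu)$ are $H\nu^\perp$ and $-\nu$, respectively. Therefore
\[
J(\nu)F=\frac H\alpha\,\nu^\perp-\Big(\frac{J(\nu)\alpha}{\alpha^2}+2\Big)\nu.
\]
Since $|J(\nu)F|\le|\nabla F|$ and $Tu=\alpha|\nabla^Hu|$, the claim follows from \eqref{F}.
\end{proof}

\begin{remark}
Theorem \ref{main} cannot hold in every Heisenberg group $\hh^n$. For $n\ge4$, the stable solutions of \eqref{ac} in $\rr^8$ found by Pacard and Wei \cite{PW} lift to stable solutions in $\hh^n$ which are independent of $t$ and are not one-dimensional. Our argument does not cover $n=2,3$, where the volume of balls grows faster than $R^4$.
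\end{remark}

\section{The Allen--Cahn equation}\label{secac}

In this section $W(s)=\frac14(1-s^2)^2$. Let $G$ be a primitive of $(1-s^2)/\sqrt2$, so that $W=\frac12(G')^2$ and $g'=G'(g)$. For every Lipschitz function $v$,
\begin{equation}\label{bog}
e(v)-Y\big(G(v)\big)=\tfrac12\big(Yv-G'(v)\big)^2+\tfrac12(Xv)^2+\tfrac{\eps^2}2(Tv)^2.
\end{equation}
The right-hand side vanishes for $v=g(y)$, so $g(y)$ is a global minimizer. By invariance, all the functions in (2) of Theorem \ref{allen} are global minimizers, and so are the constants $\pm1$. We shall also use the identity
\begin{equation}\label{minmax}
e(\min\{v,w\})+e(\max\{v,w\})=e(v)+e(w)\qquad\text{a.e.}
\end{equation}

\subsection{Minimality of monotone solutions}

\begin{proposition}\label{flat}
A bounded stable solution of \eqref{ac} with $Tu\equiv0$ is as in {\rm(1)} or {\rm(2)} of Theorem \ref{allen}.
\end{proposition}

\begin{proof}
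By Theorem \ref{main}, $u$ is one-dimensional, with a constant or strictly monotone profile $v$. The constant $0$ is unstable, as one sees by testing \eqref{stab} with dilated cut-off functions. If $v$ is strictly monotone, its limits at $\pm\infty$ are distinct zeros of $W'$. Since $\frac12(v')^2-W(v)$ is constant, $W$ takes the same value at both limits. So the limits are $1$ and $-1$, and $(v')^2=2W(v)$. Hence $v(s)=g(\pm s+c)$.
\end{proof}

Let $u$ be a bounded solution of \eqref{ac} with $Tu>0$. It is stable by \eqref{picone}. Set $u^s(z,t)=u(z,t+s)$ and
\[
\overline u=\lim_{s\to+\infty}u^s,\qquad\underline u=\lim_{s\to-\infty}u^s.
\]
By (R2), the convergence is locally smooth. So $\overline u$ and $\underline u$ are stable solutions independent of $t$. By Proposition \ref{flat}, they are global minimizers. The next proof follows the Euclidean arguments of \cite{AAC,JM}.

\begin{proposition}\label{minimal}
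Every bounded solution of \eqref{ac} with $Tu>0$ is a global minimizer.
\end{proposition}

\begin{proof}
Let $v$ be a Lipschitz function such that $v-u$ has compact support. The function $\max\{v,\overline u\}$ is a compactly supported perturbation of the minimizer $\overline u$. By \eqref{minmax}, replacing $v$ with $\min\{v,\overline u\}$ does not increase the energy. We argue in the same way with $\underline u$. Then we replace $v$ with $(1-\theta)v+\theta u$, where $\theta>0$ is arbitrarily small. In this way we may assume that $\underline u<v<\overline u$.

Since $Tu>0$, there is a compactly supported Lipschitz function $\sigma$ such that $v(p)=u^{\sigma(p)}(p)$. Let
\[
V(p)=\int_0^{\sigma(p)}(Tu^s\,\nabla u^s)(p)\,ds.
\]
Each $u^s$ solves \eqref{ac}, so $\partial_se(u^s)=\divv(Tu^s\,\nabla u^s)$. With all terms evaluated at $s=\sigma(p)$, we find
\[
\divv V=e(u^s)-e(u)+Tu^s\langle\nabla u^s,\nabla\sigma\rangle,\qquad\nabla v=\nabla u^s+Tu^s\,\nabla\sigma.
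\]
It follows that
\[
e(v)-e(u)=\divv V+\tfrac12(Tu^s)^2|\nabla\sigma|^2.
\]
As $V$ has compact support, the integral of the right-hand side is non-negative.
\end{proof}

\subsection{The limits along vertical lines}
To identify $\overline u$ and $\underline u$ we prove a half-space type property. We refer to \cite{HLSWW} for Euclidean results of this kind. The comparison argument is in the spirit of \cite{SV}.

\begin{proposition}\label{limits}
Let $u$ be a bounded solution of \eqref{ac} with $Tu>0$. Then $\overline u\equiv1$ and $\underline u\equiv-1$.
\end{proposition}

\begin{proof}
It suffices to prove that $\overline u\equiv1$, since we can then apply this to $-u(-x,y,-t)$. As $\overline u>\underline u\ge-1$, the only other possibility is that $\overline u$ is as in (2) of Theorem \ref{allen}. Assume by contradiction that this is the case. Up to a rotation and a left translation, $\overline u=g(y)$. In particular, $u<g(y)$ everywhere.

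Choose $s\in(0,1)$ with $u(0)<g(-s)$, and set $m=\max\{u,g(y-s)\}$. Then $m(0)>u(0)$. On the other hand, $m=u$ at the points $(0,0,t)$ with $t$ large, because $u(0,0,t)\to g(0)>g(-s)$. If $m$ were a global minimizer, it would be a smooth solution by (R2), and $m-u$ would contradict (MP). Hence there is a compactly supported Lipschitz function $\phi$ such that
\begin{equation}\label{gain}
\gamma:=\int\big(e(m)-e(m+\phi)\big)>0.
\end{equation}

Let $\chi\in C_c^\infty(\hh^1)$ satisfy $0\le\chi\le1$ and $\chi=1$ near $\supp\phi$. Set $w=g(y-s\chi)$. By \eqref{bog},
\[
\int\big(e(w)-e(g(y))\big)=\frac{s^2}2\int g'(y-s\chi)^2|\nabla\chi|^2\le C\int e^{-|y|}|\nabla\chi|^2,
\]
with $C$ independent of $\chi$. We use the coordinates \eqref{coord} with $a=0$, and we take $\chi=\chi_1(x,\tau)\chi_2(y/\lambda)$, where $\chi_2=1$ near $0$. Since $(1+y^2)e^{-|y|}$ is integrable,
\[
\int e^{-|y|}|\nabla\chi|^2\le C\int_{\rr^2}|D\chi_1|^2+\frac C{\lambda^2}\int_{\rr^2}\chi_1^2.
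\]
Choosing first a logarithmic cut-off function $\chi_1$ and then a large $\lambda$, we can ensure that
\begin{equation}\label{cost}
\int\big(e(w)-e(g(y))\big)<\gamma.
\end{equation}

Outside $\supp\chi$ we have $w=g(y)>u$. Thus $\min\{u,w\}$ is a compactly supported perturbation of $u$, and $\tilde m=\max\{u,w\}$ is a compactly supported perturbation of $g(y)$. By Proposition \ref{minimal} and \eqref{minmax},
\[
\int\big(e(\tilde m)-e(w)\big)=\int\big(e(u)-e(\min\{u,w\})\big)\le0.
\]
Moreover, $\tilde m=m$ near $\supp\phi$. Combining these facts with \eqref{gain} and \eqref{cost}, we get
\[
\int\big(e(\tilde m+\phi)-e(g(y))\big)<0.
\]
This contradicts the minimality of $g(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allen}]
Global minimizers are stable. By Theorem \ref{main} and Propositions \ref{flat} and \ref{limits}, a bounded stable solution satisfies (1), (2) or (3). Here we replace $u$ with $-u$ if $Tu<0$. By \eqref{bog} and Proposition \ref{minimal}, the solutions in (1), (2) and (3) are global minimizers. In case (3), each level set is the graph of a smooth function on $\rr^2$, by the implicit function theorem.

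For the energy bound, let $\rho=(|z|^4+t^2)^{1/4}$ and $R\ge2$. Compare $u$ with
\[
v=u+(1-u)\min\{1,(R-\rho)_+\}.
\]
We have $v=1$ in $B_{R-1}$ and $v=u$ outside $B_R$. Moreover, $e(v)\le C$, since $|\nabla\rho|$ is bounded on $\{\rho\ge1\}$. Hence
\[
\int_{B_R}e(u)\le C|B_R\setminus B_{R-1}|\le CR^3.\qedhere
\]
\end{proof}

\subsection{A horizontally monotone solution which is not one-dimensional}
For $\eps=0$, a monotone solution of the Allen--Cahn equation in the Grushin plane is constructed in \cite{BV}, following \cite{BL}. We give a short proof that covers every $\eps\ge0$.

\begin{proposition}\label{example}
For every $a>0$, there is a bounded global minimizer of \eqref{ac} with $\hat Xu>0$ which tends to $\pm1$ along every orbit of $\hat X$ and whose zero set is the hyperbolic paraboloid $\{t+xy+ax=0\}$.
\end{proposition}

\begin{proof}
Equation \eqref{ac} reads $(2-\Delta)u=h(u)$, where $h(s)=3s-s^3$ is odd and increasing on $[-1,1]$. Let $\mathcal R=(2-\Delta)^{-1}$. This is the convolution with the Laplace transform of the heat kernel, which is non-negative and has integral $\frac12$ (cf.\ \cite{Fo}). Thus $\mathcal R$ preserves order and maps bounded functions to continuous ones. It commutes with left translations and with $(x,y,t)\mapsto(-x,y,-t)$.

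We use the coordinates \eqref{coord} with $a=0$, and define
\[
u_0=\sgn\tau,\qquad u_{k+1}=\mathcal R\big(h(u_k)\big).
\]
By induction, $|u_k|\le1$ and $u_k=U_k(r,\tau)$, where $U_k$ is odd and non-decreasing in $\tau$. For $k\ge1$, $U_k$ is continuous, and by (R1) it is smooth in $\{\tau>0\}$.

On functions of $(r,\tau)$ we have $\Delta=\partial_r^2+(4r^2+\eps^2)\partial_\tau^2$. The function $\Phi=25+\eps^2+r^4+\tau^2$ is proper and satisfies $(2-\Delta)\Phi\ge0$. Adding small multiples of $\Phi$, we see that the weak maximum principle for $2-\Delta$ holds for bounded functions in $\{\tau>0\}$. Since $U_1\le U_0$ there, induction gives $U_{k+1}\le U_k$ in $\{\tau>0\}$. By dominated convergence, $U_k$ converges pointwise to a bounded solution $U$ of the equation in \eqref{grushin}. This solution is odd and non-decreasing in $\tau$.

To show that $U\not\equiv0$, consider
\[
\psi=\tfrac12\cos(r/2)\sin(\lambda\tau)\qquad\text{in}\qquad D=(-\pi,\pi)\times(0,\pi/\lambda).
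\]
For small $\lambda>0$, we have $(2-\Delta)\psi\le\frac52\psi\le h(\psi)$ in $D$. Moreover, $U_0\ge\psi$ in $D$, and $U_k\ge0=\psi$ on $\partial D$ for $k\ge1$. By the maximum principle and induction, $U_k\ge\psi$ in $D$ for every $k$. Hence $U\ge\psi$ in $D$.

As $U(r,0)=0$, the function $U_\tau\ge0$ does not vanish identically. By (MP), $U_\tau>0$. Now define $u$ by \eqref{form}. By Theorem \ref{monotone}, $u$ solves \eqref{ac} and $\hat Xu>0$. Its zero set is $\{t+xy+ax=0\}$. By Propositions \ref{minimal} and \ref{limits}, $u$ is a global minimizer and $U\to\pm1$ as $\tau\to\pm\infty$. Along an orbit of $\hat X$, the first argument of $U$ in \eqref{form} is constant and the second increases with speed $a$. This gives the required limits.
\end{proof}

\end{document}
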